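\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\bA}{\mathbf A}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Finitely forcible permutons are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permuton is \emph{$k$-forced} if no other permuton has the same densities of
$k$-point permutations. We show that for every $\varepsilon>0$ there is
$k=O(\varepsilon^{-1/2}\log(1/\varepsilon))$ such that every permuton is within
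total variation distance $\varepsilon$ of a $k$-forced permuton, and also
occurs, rescaled, as a corner of side at least $1-\varepsilon$ of a $k$-forced
permuton. More generally, every non-empty closed set of permutons is the set of
corners of the minimizers of a linear combination of $k$-point densities. We
deduce that some linear combination of densities with integer coefficients has
no finitely forcible minimizer. This refutes the permutation version of a
conjecture of Lov\'asz.
\end{abstract}

\section{Introduction}

A limit of combinatorial objects is called \emph{finitely forcible} if finitely
many densities of substructures distinguish it from all other limits. These are
the limits that occur as unique solutions of extremal problems. The first
examples came from quasirandomness~\cite{CGW}.

For graphs, it was expected that such limits must be simple~\cite{LS}, and
Lov\'asz~\cite[Conjecture~16.45]{Lov} conjectured that every extremal problem
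has a finitely forcible optimum. Both expectations failed. Cooper, Kr\'al' and
Martins~\cite{CKM} proved that every graphon is contained in a finitely
forcible one. Kr\'al', L.~M.~Lov\'asz, Noel and Sosnovec~\cite{KLNS} showed that
it may occupy almost all of the host, and Grzesik, Kr\'al' and
L.~M.~Lov\'asz~\cite{GKL} disproved the conjecture.

Much less is known about limits of permutations, called permutons (see~\cite{BFW}
for a recent survey). Kr\'al' and Pikhurko~\cite{KP} proved that the uniform
permuton is determined by its $4$-point densities; related statistical results
go back to Hoeffding~\cite{Hoe} and Yanagimoto~\cite{Yan}. Glebov, Grzesik,
Klimo\v sov\'a and Kr\'al'~\cite{GGKK} established finite forcibility of all
permutons with a piecewise polynomial distribution function, and of two
families made of infinitely many blocks of geometrically decreasing sizes. As
far as we know, it has remained open whether finitely forcible permutons can
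have arbitrary structure, and whether Lov\'asz's conjecture holds for
permutations. We settle both questions.

We need some definitions. A \emph{permuton} is a Borel probability measure on
$[0,1]^2$ with uniform marginals. For $\pi\in S_k$, the \emph{density}
$t(\pi,\mu)$ is the probability that $k$ independent points with distribution
$\mu$, read from left to right, have heights ordered as in $\pi$. A permuton is
\emph{$k$-forced} if no other permuton has the same densities of all
$\pi\in S_k$, and it is \emph{finitely forcible} if it is $k$-forced for some
$k$. We call $\mu$ the \emph{$\alpha$-corner} of $\nu$ if
$\nu(\alpha B)=\alpha^2\mu(B)$ for every Borel set $B\subseteq[0,1]^2$.

\begin{theorem}\label{th:universal}
For every $\varepsilon\in(0,1/2)$ there is
$k=O(\varepsilon^{-1/2}\log(1/\varepsilon))$ such that the following hold for
every permuton $\mu$.
\begin{enumerate}
\item[(a)] For some $\alpha\ge1-\varepsilon$, the permuton $\mu$ is the
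$\alpha$-corner of a $k$-forced permuton.
\item[(b)] Some $k$-forced permuton $\nu$ satisfies
$|\nu(B)-\mu(B)|\le\varepsilon$ for every Borel set $B$.
\end{enumerate}
\end{theorem}

Here $k$ does not depend on $\mu$. As for graphons~\cite{KLNS}, it has to depend
on $\varepsilon$:

\begin{proposition}\label{pr:open}
For no $k$ are the $k$-forced permutons dense in the weak topology.
\end{proposition}

A \emph{statistic of order $k$} is a function
$f(\mu)=\sum_{\pi\in S_k}c_\pi t(\pi,\mu)$. It is \emph{rational} if all $c_\pi$
are. The \emph{entropy} of a permuton with density function $\rho$ is
$-\iint\rho\log\rho$. Entropy maximizers describe the typical large permutations
with prescribed densities~\cite{KKRW}.

\begin{theorem}\label{th:elusive}
There is a rational statistic $f$ with no finitely forcible minimizer. In fact,
every minimizer $\nu$ of $f$ has a bounded density function and, for every $k$,
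continuum many minimizers have the same $k$-point densities and the same entropy
as $\nu$.
\end{theorem}

Thus the optimum cannot be made unique by finitely many further density
constraints, even if one maximizes the entropy afterwards. The corresponding
statement about the entropy of graphons is in~\cite{GKL}. We derive both theorems
from a result on arbitrary closed sets of permutons (Theorem~\ref{th:closed}).

Our starting point is the idea of~\cite{KP} that integrals of polynomials in the
distribution function of a permuton are statistics, so that identities for this
function can be forced through the equality case of a quadratic inequality.
From the work on graphons~\cite{GKV,CKM} we borrow the plan of imposing
constraints on individual tiles, cutting tiles into geometrically shrinking
pieces, and storing infinitely many bits in one real number.

The graphon constructions tell their parts apart by degrees, which permutons do
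not have. Nor does it help to put an auxiliary structure next to $\mu$: if a
direct sum of $\mu$ and another permuton is $k$-forced, then so is $\mu$.
Instead, we surround $\mu$ by a thin frame that exactly cancels its contribution
to a certain integral transform. The transform can then be used to locate the
tiles. Our proof of Theorem~\ref{th:elusive} also differs from that
in~\cite{GKL}: it combines a Borsuk--Ulam argument with Kleene's recursion
theorem.

\section{Permutons and statistics}

Let $\NN:=\{0,1,\dots\}$, let $\cZ$ be the set of all permutons, and let
$\lambda\in\cZ$ be the uniform measure. Integrals without limits are over
$[0,1]$. For $\nu\in\cZ$, put
\[
F_\nu(x,y):=\nu([0,x]\times[0,y]),\qquad \Delta_\nu(x,y):=F_\nu(x,y)-xy.
\]
The function $\Delta_\nu$ determines $\nu$, vanishes on the boundary of the
square, and is $1$-Lipschitz in each variable. The metric
$\|F_\mu-F_\nu\|_\infty$ induces the weak topology, in which $\cZ$ is compact and
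all densities are continuous~\cite{HKMRS}. A (rational) statistic of order $k$ is
also one of order $k+1$.

Consider \emph{horizontal} variables $x,x',\dots$ and \emph{vertical} variables
$y,y',\dots$, all ranging over $[0,1]$. A \emph{term} is a product of factors of
the forms
\[
x,\qquad y,\qquad F_\nu(x,y),\qquad \mathbf 1[x\le x'],\qquad \mathbf 1[y\le y'],
\]
integrated with respect to some of its variables. Its \emph{size} is the number
of factors plus the number of variables. An \emph{expression} is a linear
combination of terms, and its size is the largest size of a term. Expressions are
closed under sums, products and integration, and sizes at most add under
products. The next lemma is essentially from~\cite{KP}; see also~\cite{GGKK}.

\begin{lemma}\label{lm:express}
An expression of size at most $k$ with no free variables is, as a function of
$\nu$, a statistic of order $k$. If the expression has rational coefficients, then
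the statistic is rational and can be computed from it.
\end{lemma}

\begin{proof}
Given a term, take independent $\nu$-random points, one for each variable and one
for each factor. Replace each horizontal variable by the first coordinate of its
point, and each vertical variable by the second coordinate of its point. These
values are independent and uniform. Given them, a factor $x$, $y$ or $F_\nu(x,y)$
is the probability that the point of this factor lies in $[0,x]\times[0,1]$,
$[0,1]\times[0,y]$ or $[0,x]\times[0,y]$, respectively. Hence the term is the
probability of an event that depends only on the horizontal and vertical orders
of at most $k$ random points. Conditioned on the permutation that they form, the
points are labelled uniformly at random, so the conditional probability is an
explicit rational number independent of $\nu$.
\end{proof}

We use the standard language of computable metric spaces, see~\cite{DM,Wei}. A map
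is \emph{computable} if an algorithm approximates its value to any precision from
approximations of its argument; such maps are continuous. A set is
\emph{effectively closed} if an algorithm lists basic open sets whose union is its
complement. The space $\cZ$, the Hilbert cube and the product of spheres used
below are \emph{effectively compact}, that is, they have explicit finite
$\delta$-nets for all $\delta>0$. (For $\cZ$, use step permutons with rational
masses.) Densities are computable, as averaging $\nu$ over the cells of an
$n\times n$ grid changes $t(\pi,\nu)$ by at most $k^2/n$ for $\pi\in S_k$. We need
two standard facts, both of which hold uniformly in the algorithms involved.
\begin{enumerate}
\item[(E1)] The common zero set of a computable sequence of computable real
functions is effectively closed.
\item[(E2)] A computable map sends effectively closed subsets of an effectively
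compact space to effectively closed sets.
\end{enumerate}

We can now state our most general result.

\begin{theorem}\label{th:closed}
For every rational $\alpha\in[1/2,1)$ there is
$k=O\big((1-\alpha)^{-1/2}\log\frac1{1-\alpha}\big)$ with the following property.
For every closed $\cK\subseteq\cZ$ there are a continuous map $\Psi:\cZ\to\cZ$ and
a statistic $f\ge0$ of order $k$ such that
\begin{enumerate}
\item[(a)] for every $\mu\in\cZ$, the permuton $\Psi(\mu)$ has $\alpha$-corner
$\mu$, and has a density function bounded by $2$ outside $[0,\alpha]^2$;
\item[(b)] the zero set of $f$ is $\Psi(\cK)$.
\end{enumerate}
If $\cK$ is effectively closed, then $f$ can be taken rational.
\end{theorem}

We first deduce Theorem~\ref{th:universal}. Choose a rational $\alpha$ with
$\varepsilon/4\le1-\alpha\le\varepsilon/3$. For $\cK=\{\mu\}$, the permuton
$\Psi(\mu)$ is the only zero of a statistic of order $k$, so it is $k$-forced. This
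gives~(a).

For~(b), let $\mu_0$ be $\alpha$ times the restriction of $\mu$ to $[0,\alpha]^2$.
Its two marginals fall short of $\alpha$ times the Lebesgue measure on $[0,\alpha]$
by non-negative measures $\rho_1,\rho_2$ of the same mass $m$. Adding
$(\rho_1\times\rho_2)/m$ to $\mu_0$ if $m>0$, we obtain a rescaled permuton of total
mass $\alpha^2$. By the previous paragraph, it extends to a $k$-forced permuton
$\nu$. Both $\mu$ and $\nu$ dominate $\mu_0$, whose mass is at least
$\alpha(2\alpha-1)\ge1-\varepsilon$. This gives~(b).

\section{Proof of Theorem~\ref{th:closed}}\label{sec:main}

The proof has three steps. Lemma~\ref{lm:frame} lets us impose identities on
prescribed parts of the square. Lemma~\ref{lm:simulate} uses such identities to
encode systems of equations between infinite arrays. Lemma~\ref{lm:machine}
provides one system, with a real parameter, that describes all closed sets.

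Throughout, put $\beta:=(1+\alpha)/2$ and $\eta:=1-\beta$. Let $d$ be the least
integer with $\eta^3(1+\sqrt\eta)^d\ge96$, so that
$d=O(\eta^{-1/2}\log(1/\eta))$.

A \emph{grid} is a sequence of rationals $0=a_0<a_1<\dots<a_N=1$ with
$a_{N-1}=\beta$. A \emph{rule} is an equation $\Phi=0$, where $\Phi$ is an
expression, together with a grid interval $[a_{i-1},a_i]$ for each free variable. A
permuton \emph{obeys} the rule if the equation holds for almost all values of the
variables in these intervals. By splitting a rule into several, we may let free
variables range over unions of grid intervals, and use coefficients that are
piecewise polynomial in the free variables with respect to the grid. Let
$\cZ_\beta$ consist of those $\kappa\in\cZ$ with $\Delta_\kappa=0$ outside
$[0,\beta]^2$.

\begin{lemma}\label{lm:frame}
For every grid there is a computable map $\kappa\mapsto\kappa^*$ from $\cZ_\beta$
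to $\cZ$, Lipschitz in total variation, with the following properties.
\begin{enumerate}
\item[(a)] The permuton $\kappa^*$ agrees with $\kappa$ on $[0,\beta]^2$ and has a
density function bounded by $2$ elsewhere.
\item[(b)] For every finite set of rules there is a statistic $f\ge0$ whose zeros
are exactly the permutons of the form $\kappa^*$ that obey the rules. Its order is
at most $Cd$, where $C$ depends only on $N$ and on the sizes and numbers of
variables of the rules. If the rules have rational coefficients, then $f$ is
rational and can be computed from them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(y):=(y-\beta)(1-y)$ for $y\ge\beta$ and $h(y):=0$ otherwise. Then
$|h'|\le1$. The Chebyshev polynomial $T_d$ satisfies $|T_d|\le1$ on $[0,1]$ and
$T_d(z)\ge\frac12(z+\sqrt{z^2-1})^d$ for $z\ge1$. Considering only
$y\ge1-\eta/2$, we get
\[
\int T_d(y/\beta)h(y)\dd y\ \ge\ \frac{(1+\sqrt\eta)^d}2\cdot\frac{\eta^3}{12}\ \ge\ 4.
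\]
Hence a rational multiple $p(y)$ of $T_d(y/\beta)$ satisfies
\[
\int hp=1\qquad\text{and}\qquad |p|\le1/4\ \text{ on }[0,\beta].
\]

Let $L_i$ be the affine function that agrees with $x^2-x$ at $a_{i-1}$ and $a_i$,
and let $\gamma:=\max_iL_i$. By strict convexity of $x^2-x$, we have
$\gamma(x)=L_i(x)$ exactly when $x\in[a_{i-1},a_i]$. Also,
$\gamma(0)=\gamma(1)=0$. Put
\[
\Delta_0(x,y):=\delta\Big(\gamma(x)h(y)+h(x)\gamma(y)-h(x)h(y)\int\gamma p\Big),
\]
where the rational $\delta>0$ is so small that
$|\partial_x\partial_y\Delta_0|\le1/4$.

For $\kappa\in\cZ_\beta$, let
\[
g_1(x):=\int\Delta_\kappa(x,y)p(y)\dd y,\qquad
g_2(y):=\int\Delta_\kappa(x,y)p(x)\dd x,
\]
and $c:=\int g_1p=\int g_2p$. The functions $g_1,g_2$ are $\frac14$-Lipschitz and
vanish at $0$ and on $[\beta,1]$, and $|c|\le1/16$. Define $\kappa^*$ by
\begin{equation}\label{eq:star}
\Delta_{\kappa^*}:=\Delta_\kappa+\Delta_0-g_1(x)h(y)-h(x)g_2(y)+c\,h(x)h(y).
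\end{equation}
The function added to $\Delta_\kappa$ vanishes on $[0,\beta]^2$ and on the boundary
of the unit square, and its mixed derivative is at most $13/16$ in absolute value.
Since $\kappa$ agrees with $\lambda$ outside $[0,\beta]^2$, formula~\eqref{eq:star}
defines a permuton that satisfies~(a). The map is clearly computable. As
$\int F_\kappa(x,y)p(y)\dd y=\int_{X\le x}\big(\int_Y^1p\big)\dd\kappa(X,Y)$, the
derivative $g_1'\in L^1$ is a Lipschitz function of $\kappa$ in total variation. The
same holds for $g_2'$ and $c$, and hence for $\kappa^*$.

We claim that $\nu\in\cZ$ has the form $\kappa^*$ if and only if it satisfies the
two conditions below, where $R:=\Delta_\nu-\Delta_0$, and their \emph{transposes},
obtained by exchanging the roles of the coordinates:
\begin{align}
\int\Delta_\nu(x,y)p(y)\dd y&=\delta\gamma(x)&&\text{for all }x,\label{eq:F1}\\
R(x,y)h(y')&=R(x,y')h(y)&&\text{for all $x$ and all }y,y'\ge\beta.\label{eq:F2}
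\end{align}
For $\nu=\kappa^*$, they follow from~\eqref{eq:star} and $\int hp=1$. Conversely,
\eqref{eq:F2} and its transpose give $R=0$ on the lines $x=\beta$ and $y=\beta$. So
$\Delta_\nu$ vanishes on the boundary of $[0,\beta]^2$, and $\nu$ agrees on this
square with some $\kappa\in\cZ_\beta$. Let $D:=\Delta_\nu-\Delta_{\kappa^*}$. For
$x\le\beta$, the function $D(x,\cdot)$ is a multiple of $h$ by~\eqref{eq:F2} and is
orthogonal to $p$ by~\eqref{eq:F1}, so it is zero. The transposed conditions now
give $D(\cdot,y)=0$ for every $y$ in the same way. This proves the claim.

Let $G(x)$ be the left-hand side of~\eqref{eq:F1}, an expression of size $O(d)$.
Condition~\eqref{eq:F1} is equivalent to the vanishing of
\begin{equation}\label{eq:f0}
\int\prod_{i=1}^N\big(G(x)-\delta L_i(x)\big)^2\dd x
+\Big(\int G-\delta\int\gamma\Big)^2.
\end{equation}
Indeed, if the first summand is zero then $G\le\delta\gamma$, and if the second is
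zero too then the two continuous functions are equal. Under~\eqref{eq:F1}, the
expression
\[
\chi_i(x):=\prod_{j\ne i}\big(G(x)-\delta L_j(x)\big)^2
\]
is positive on $(a_{i-1},a_i)$ and zero outside $[a_{i-1},a_i]$. The transpose
of~\eqref{eq:F1} gives such cutoffs for vertical variables. A rule $\Phi=0$ is then
obeyed if and only if the integral of $\Phi^2$, multiplied by the appropriate
cutoff for each free variable, is zero.

By continuity, \eqref{eq:F2} and its transpose are equivalent to finitely many
rules. Let $f$ be the sum of~\eqref{eq:f0}, its transpose, and the integrals for
these rules and the given ones. Each summand is non-negative on all of $\cZ$, so
Lemma~\ref{lm:express} gives~(b).
\end{proof}

An \emph{array} is an element of $\cQ:=[0,1]^{\NN\times\NN}$. A \emph{system} in
unknown arrays $A_1,\dots,A_\ell$ is a finite set of polynomial equations between
entries $A_a(\cdot,\cdot)$, where each argument is $0$, $i$ or $i+1$ for some
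variable $i$. An equation may contain any number of variables. A \emph{solution} is
a tuple $\bA\in\cQ^\ell$ that satisfies the equations for all values of the
variables in $\NN$.

Put $\psi_m(u):=u^{m+1}(1-u)$. To $\mu\in\cZ$ we assign the array
\[
M_\mu(m,n):=\iint F_\mu(u,v)\psi_m(u)\psi_n(v)\dd u\dd v.
\]
The map $\mu\mapsto M_\mu$ is computable, and it is injective by the Weierstrass
approximation theorem.

\begin{lemma}\label{lm:simulate}
For every $\ell\ge1$ there is a computable map $\Lambda:\cZ\times\cQ^\ell\to\cZ$
with the following properties.
\begin{enumerate}
\item[(a)] The permuton $\Lambda(\mu,\bA)$ has $\alpha$-corner $\mu$ and a density
function bounded by $2$ outside $[0,\alpha]^2$. If $\mu$ has a density function,
then that of $\Lambda(\mu,\bA)$ is computable in $L^1$ from it and from $\bA$.
\item[(b)] For every system in $\ell$ arrays there is a statistic $f\ge0$ whose
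zeros are exactly the permutons $\Lambda(\mu,\bA)$ such that $\bA$ is a solution
and $A_1=M_\mu$. Its order is at most $Cd$, where $C$ depends only on $\ell$ and on
the monomials of the system. If the system has rational coefficients, then $f$ is
rational and can be computed from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q:=\ell+4$ and $I_0:=[0,\alpha]$. Cut $[\alpha,\beta]$ into $2q+1$ equal
intervals. Call the even-numbered ones $I_1,\dots,I_q$ and the others \emph{gaps}.
The grid consists of $0$, $1$, the endpoints of these intervals, and the midpoints
of $I_1,\dots,I_q$. Identify each $I_a$ with $[0,1]$ by the increasing affine map.
If $x\in I_a$ and $y\in I_b$ have local coordinates $u$ and $v$, write
\[
D_{ab}(u,v):=\frac{\Delta_\nu(x,y)}{|I_a|\,|I_b|}.
\]
Our first rule says that $\Delta_\nu(x,y)=0$ whenever $x,y\le\beta$ and one of $x,y$
lies in a gap. If $\nu=\kappa^*$ obeys it, then each $D_{ab}$ vanishes on the
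boundary of the unit square, so $D_{ab}=\Delta_{\kappa_{ab}}$ for a permuton
$\kappa_{ab}$. Conversely, every choice of the permutons $\kappa_{ab}$ comes from
exactly one $\kappa^*$ that obeys this rule.

\medskip\noindent\emph{The map $\Lambda$.}
Let $\varphi_0(u):=(2u-1)(1-u)$ on $[1/2,1]$ and $\varphi_0(u):=0$ for all other
real $u$. Let $\varphi_m(u):=2^{-m}\varphi_0(2^mu)$ and
$\varphi:=\sum_m\varphi_m$. The function $\varphi_m$ is positive exactly on
$J_m:=(2^{-m-1},2^{-m})$, where its derivative has range $(-1,1)$. We say that the
points of $J_m$ have \emph{index} $m$. For $j\in\{1,2\}$ and $A\in\cQ$, define
\begin{align*}
Q_j(u,v)&:=\tfrac1{30}\,u(1-v)(v-ju)^3,& K_j&:=\max(Q_j,0),\\
E(u,v)&:=\sum_m\varphi_m(u)\varphi_m(v),&
E^+(u,v)&:=\sum_m\varphi_{m+1}(u)\varphi_m(v),\\
P(u,v)&:=\sum_m\psi_m(u)\varphi_m(v),&
\Gamma_A(u,v)&:=\sum_{m,n}(2A(m,n)-1)\varphi_m(u)\varphi_n(v).
\end{align*}
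Each of $K_j,E,E^+,P,\Gamma_A$ vanishes on the boundary of the square and has mixed
derivative bounded by $1$ in absolute value. (For $P$, note that
$\psi_m'(u)=(m+1)u^m(1-u)-u^{m+1}$ is a difference of two numbers from $[0,1]$.) So
each is the function $\Delta$ of a permuton with density function at most $2$.

Write $H^\top(u,v):=H(v,u)$. Let $\Lambda(\mu,\bA)$ be the permuton $\kappa^*$ that
obeys the first rule and has the following tiles:
\begin{align}
&D_{a1}=D_{1a}^\top=K_1\ \ (a\ge3),\qquad D_{32}=D_{23}^\top=K_1,\qquad
 D_{42}=D_{24}^\top=K_2,\label{eq:T1}\\
&D_{a4}=D_{3a}=E\ \ (a\ge3),\qquad D_{43}=E^+,\label{eq:T2}\\
&D_{aa}=\Gamma_{A_{a-4}}\ \ (a\ge5),\qquad D_{04}=D_{40}^\top=P,\qquad
 D_{00}=\Delta_\mu,\label{eq:T3}
\end{align}
and $D_{ab}=0$ for all other pairs. Changing $A(m,n)$ by $z$ affects $\Gamma_A$ only
on $J_m\times J_n$, where it changes the mixed derivative by at most $2|z|$. This
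and Lemma~\ref{lm:frame} show that $\Lambda$ is computable and satisfies~(a).

By Lemma~\ref{lm:frame}(b), it remains to find finitely many rules that are obeyed
by $\nu=\kappa^*$ exactly when $\nu$ is as in~(b). We add them one at a time, and
interpret each rule assuming the earlier ones.

Rules may contain integrals over a local coordinate of $I_a$, provided that the
integrand is an expression having a factor $D_{bc}$ in which this coordinate occurs.
Indeed, introduce two free variables that range over the gaps on either side of
$I_a$, and integrate between them (starting from $0$ if $a=0$). By the first rule,
the gaps contribute nothing.

\medskip\noindent\emph{Forcing~\eqref{eq:T1} and~\eqref{eq:T2}.}
A condition $D_{ab}=0$ is a rule. A condition $D_{ab}=K_j$ is equivalent to the two
rules $D_{ab}(D_{ab}-Q_j)=0$ and $\iint D_{ab}=\iint K_j$, because the first
implies $D_{ab}\le K_j$. The number $\iint K_j$ is rational. Thus we can force the
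zero tiles and~\eqref{eq:T1}.

If $g$ is continuous and $\int K_1(u,w)g(u)\dd u=0$ for almost all $w$, then
$\int_0^wu(w-u)^3g(u)\dd u$ vanishes identically. Differentiating four times gives
$g=0$. Hence, for $a,c\ge3$, the rule
\[
\int D_{a1}(u,w)D_{ab}(u,v)\dd u=\int D_{c1}(u,w)D_{cb}(u,v)\dd u,
\]
whose free variables $w$ and $v$ range over $I_1$ and $I_b$, is equivalent to
$D_{ab}=D_{cb}$. Its transpose is equivalent to $D_{ba}=D_{bc}$. Using such rules, we
require all tiles $D_{a4}$ and $D_{3a}$ with $a\ge3$ to equal $H:=D_{34}$. Next, we
add the rules
\begin{align*}
8\int D_{42}(u,w)D_{43}(u,v)\dd u&=\int D_{32}(u,w)D_{33}(u,v)\dd u,\\
8\int D_{24}(w,v)D_{44}(u,v)\dd v&=\int D_{23}(w,v)D_{43}(u,v)\dd v.
\end{align*}
Since $\int K_2(u,w)g(u)\dd u=\frac14\int K_1(u,w)g(u/2)\dd u$, they are equivalent
to
\[
2D_{43}(u/2,v)=H(u,v)\qquad\text{and}\qquad 2H(u,v/2)=D_{43}(u,v).
\]
Finally, we require $D_{43}(u,v)=0$ for $u\ge1/2$, and
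$H(u,v)=\varphi_0(u)\varphi_0(v)$ for $v\ge1/2$. Then
$H(u,v)=\varphi_0(u)\varphi_0(v)$ if $\max(u,v)\ge1/2$, and $H(u,v)=H(2u,2v)/4$
otherwise. Hence $H=E$ and $D_{43}=E^+$. These functions do satisfy the rules, so we
have forced exactly~\eqref{eq:T2}.

\medskip\noindent\emph{Variables that range over $\NN$.}
Let $u$ be a horizontal variable in $I_a$, where $a\ge3$. If $u$ has index $m$, then
for $j=0,1$ we have
\[
e_j(u):=\frac{\int D_{a4}(u,v)v^j\dd v}{\int\varphi_0(v)v^j\dd v}
=2^{-(j+2)m}\varphi(u).
\]
So $\varphi(u)=e_0(u)^3/e_1(u)^2$ is a quotient of expressions that are positive
almost everywhere. The tile $D_{3a}$ gives the same for vertical variables. By
clearing denominators, we may therefore divide by $\varphi(u)$ and $\varphi(v)$ in
rules.

An \emph{index variable} is a tuple $i=(u_3,\dots,u_q,v_3,\dots,v_q)$, where $u_a$ is
horizontal, $v_a$ is vertical, and both range over $I_a$. The expression
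\[
\prod_{a=3}^qD_{a4}(u_a,v_4)D_{3a}(u_3,v_a)
\]
is non-zero exactly when all members of the tuple have the same index, which we call
the \emph{value} of $i$. We multiply every rule that involves $i$ by this expression.
If $i'=(u'_3,\dots,v'_q)$ is another index variable, then multiplication by
$D_{33}(u'_3,v_3)$ restricts a rule to the case of equal values. Multiplication by
$D_{43}(u'_4,v_3)$ restricts it to the case when the value of $i'$ is larger by one;
we then write $i+1$ for $i'$. Requiring $u_3\ge1/2$ gives an index variable of value
$0$, denoted by $0$. Every assignment of values that respects these restrictions
occurs on a set of positive measure.

\medskip\noindent\emph{Forcing~\eqref{eq:T3} and the system.}
For $a\ge5$, put
\[
\widehat A_{a-4}(i,i'):=\frac12\Big(1+
\frac{D_{aa}(u_a,v'_a)}{\varphi(u_a)\varphi(v'_a)}\Big).
\]
We require that this quantity does not change when $i,i'$ are replaced by index
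variables of the same values. By Fubini's theorem and continuity, this says that
$D_{aa}=\Gamma_A$ for some real matrix $A$. The permuton $\kappa_{aa}$ then has
density function $1+(2A(m,n)-1)\varphi_m'(u)\varphi_n'(v)$ on $J_m\times J_n$. As
this is non-negative, $A(m,n)\in[0,1]$. So $D_{aa}=\Gamma_{A_{a-4}}$ for an array
$A_{a-4}$, and $\widehat A_{a-4}(i,i')$ is its entry at the values of $i,i'$. Each
equation of the system now becomes a rule when the arrays $A_b$ are replaced by
$\widehat A_b$.

For variables $u,v$ in $I_0$, put $\widehat\psi_i(u):=D_{04}(u,v_4)/\varphi(v_4)$ and
$\widetilde\psi_i(v):=D_{40}(u_4,v)/\varphi(u_4)$. By induction on the index, the
rules
\[
\widehat\psi_0(u)=u(1-u),\qquad \widehat\psi_{i+1}(u)=u\,\widehat\psi_i(u)
\]
are equivalent to $D_{04}=P$. The same rules for $\widetilde\psi$ are equivalent to
$D_{40}^\top=P$. The last rule is
\[
\widehat A_1(i,i')=\iint\big(D_{00}(u,v)+uv\big)
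\widehat\psi_i(u)\widetilde\psi_{i'}(v)\dd u\dd v,
\]
which says that $A_1=M_\mu$ for $\mu:=\kappa_{00}$. The number of grid intervals, and
the sizes and numbers of variables of all rules, are bounded in terms of $\ell$ and
the monomials of the system. This proves~(b).
\end{proof}

A \emph{box} is a finite intersection of sets of the forms $\{M\in\cQ:M(i,j)>r\}$ and
$\{M\in\cQ:M(i,j)<r\}$, where $r\in(0,1)$ is a dyadic rational. The boxes form a base
of the topology of $\cQ$; number them effectively as $B_0,B_1,\dots$. For $e\in\NN$
and $\xi\in\{0,1\}^\NN$, let $W_e^\xi\subseteq\NN$ be the set enumerated by the $e$-th
Turing machine with oracle $\xi$, and put
\[
C(e,\xi):=\cQ\setminus\bigcup_{n\in W_e^\xi}B_n.
\]
Every closed subset of $\cQ$ has this form. The effectively closed ones are the sets
$C(e,\mathbf0)$, where $\mathbf0$ is the zero sequence. Let
$\omega=(\omega_0,\omega_1,\dots)$ consist of $e$ ones, a zero, and then $\xi$. Put
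$\theta(e,\xi):=\sum_i2\omega_i3^{-i-1}$. Note that $\theta(e,\mathbf0)=1-3^{-e}$ is
rational.

\begin{lemma}\label{lm:machine}
There is a system $\Sigma_\theta$, in which one coefficient is a parameter $\theta$ and
the others are fixed rationals, with the following property. For all $e$ and $\xi$
there is a continuous map $\bA^{e,\xi}:\cQ\to\cQ^\ell$, whose first component is the
identity, such that the solutions of $\Sigma_{\theta(e,\xi)}$ are exactly the tuples
$\bA^{e,\xi}(M)$ with $M\in C(e,\xi)$. The maps $\bA^{e,\mathbf0}$ are computable
uniformly in $e$.
\end{lemma}

\begin{proof}
Consider a machine with finitely many states and finitely many counters
$c_1,c_2,c_3,\dots\in\NN$, initially zero. Its \emph{situation} consists of the state,
the set of counters equal to zero, and the bit $\omega_{c_3}$. The situation determines
the next state and a change of $-1$, $0$ or $1$ to each counter; a zero counter is
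never decreased. Counter machines can simulate Turing machines~\cite[Chapter~14]{Min},
and $c_3$ gives access to the oracle.

We add two real registers $y,z\in[0,1]$, initially $(y,z)=(0,1)$, which have no
influence on the states and counters. Let $r^+$ and $r^-$ be the positive and negative
parts of $M(c_1,c_2)-y$. Each state carries an instruction that replaces $(y,z)$ by one
of
\begin{equation}\label{eq:instr}
(y,z),\quad \big(\tfrac y2,z\big),\quad\big(\tfrac{1+y}2,z\big),\quad
(0,zr^+),\quad(0,zr^-),\quad(0,1).
\end{equation}
States with the last instruction are called \emph{tests}.

Fix a machine that never stops and works as follows. It reads $e$ from $\omega$ and
simulates the enumeration of $W_e^\xi$. When a number $n$ appears, it goes through the
inequalities $M(i,j)>r$ or $M(i,j)<r$ that define $B_n$. For each of them, it sets
$(c_1,c_2)=(i,j)$, loads $r$ into $y$ by the second and third instructions, and
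executes the fourth or the fifth instruction, respectively. At this point $z>0$ if and
only if $M\in B_n$. The machine then passes through a test and resumes the
enumeration. Thus $M\in C(e,\xi)$ if and only if $z=0$ whenever the machine enters a
test.

We now describe the run by a system whose first unknown is $M$. A sequence $X(n)$ is
represented by an array with $X(n,i+1)=X(n,i)$. The equations
\[
T(0)=\theta,\qquad \Omega(i)(1-\Omega(i))=0,\qquad 3T(i)=2\Omega(i)+T(i+1)
\]
have a unique $[0,1]$-valued solution for $\theta=\theta(e,\xi)$, and it has
$\Omega=\omega$. Indeed, they imply $\theta=\sum_i2\Omega(i)3^{-i-1}$, and ternary
expansions with digits $0$ and $2$ are unique.

The remaining unknowns have the following intended values at time $n$. For each state
$s$, the number $S_s(n)$ is the indicator of being in $s$. For each counter $c_a$, the
number $C_a(n,i)$ is the indicator of $c_a=i$. The numbers $Y(n)$, $Z(n)$, $R^\pm(n)$
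and $U(n)$ are $y$, $z$, $r^\pm$ and $\omega_{c_3}$. We prescribe the initial values
$S_s(0)$, $Y(0)$, $Z(0)$, $C_a(0,0)$ and $C_a(0,i+1)$, and impose
\begin{gather*}
C_3(n,i)\big(U(n)-\Omega(i)\big)=0,\qquad R^+(n)R^-(n)=0,\\
C_1(n,i)C_2(n,j)\big(R^+(n)-R^-(n)-M(i,j)+Y(n)\big)=0.
\end{gather*}
If the counters and $Y$ have their intended values at time $n$, then these equations
say that so do $U$ and $R^\pm$. Here we use $R^\pm\ge0$.

The indicator of a given situation at time $n$ is a product of one $S_s(n)$, one of
$U(n)$ and $1-U(n)$, and one of $C_a(n,0)$ and $1-C_a(n,0)$ for each $a$. For every
situation we impose the following equations, multiplied by this product. First, each
$S_s(n+1)$ is $1$ or $0$ according to the next state. Second, $(Y(n+1),Z(n+1))$ is
given by the relevant instruction in~\eqref{eq:instr}. Third,
\begin{align*}
&C_a(n+1,i)=C_a(n,i)&&\text{if $c_a$ is unchanged,}\\
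&C_a(n+1,i)=C_a(n,i+1)&&\text{if $c_a$ is decreased,}\\
&C_a(n+1,i+1)=C_a(n,i),\quad C_a(n+1,0)=0&&\text{if $c_a$ is increased.}
\end{align*}

By induction on $n$, for every $M\in\cQ$ the equations so far have exactly one solution
$\bA^{e,\xi}(M)$, the intended one. Each of its entries is obtained from finitely many
entries of $M$ by additions, multiplications and taking positive parts. So the map is
continuous, and for $\xi=\mathbf0$ it is computable uniformly in $e$. Finally, we add
the equation $S_s(n)Z(n)=0$ for every test $s$. These equations hold if and only if
$M\in C(e,\xi)$.
\end{proof}

Now let $\cK\subseteq\cZ$ be closed. The set $\{M_\mu:\mu\in\cK\}$ is compact, so it
equals $C(e,\xi)$ for some $e$ and $\xi$. If $\cK$ is effectively closed, then we can
take $\xi=\mathbf0$ by~(E2). Apply Lemma~\ref{lm:simulate} to $\Sigma_{\theta(e,\xi)}$
to obtain $f$, and put
\[
\Psi(\mu):=\Lambda\big(\mu,\bA^{e,\xi}(M_\mu)\big).
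\]
The zeros of $f$ are the permutons $\Psi(\mu)$ with $M_\mu\in C(e,\xi)$, that is, with
$\mu\in\cK$. The monomials of the system are fixed, so $f$ has order $O(d)$ with an
absolute constant. It is rational when $\xi=\mathbf0$. This completes the proof of
Theorem~\ref{th:closed}.

\medskip
For later use, fix $\alpha=1/2$ and $\xi=\mathbf0$, and denote the statistic and the map
obtained from an arbitrary $e\in\NN$ by $f_e$ and $\Psi_e$. Then $f_e\ge0$ is a rational
statistic of bounded order that can be computed from $e$. The map $\Psi_e$ is defined on
all of $\cZ$, is injective, and is computable uniformly in $e$. Moreover,
\begin{equation}\label{eq:zero}
f_e^{-1}(0)=\{\Psi_e(\mu):M_\mu\in C(e,\mathbf0)\}.
\end{equation}

\begin{remark}\rm
A statistic $f$ \emph{forces quasirandomness} if $f(\mu)=f(\lambda)$ only for
$\mu=\lambda$; see~\cite{BD,Chan,CDN} for examples of order $4$. For some fixed $k$, no
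algorithm recognizes the rational statistics of order $k$ with this property. Indeed,
given a Turing machine, we can compute $e$ such that $C(e,\mathbf0)$ is empty if the
machine halts and equals $\cQ$ otherwise. Since $\lambda$ is not in the range of
$\Psi_e$, the statistic $f_e(\mu)\iint\Delta_\mu^2$ forces quasirandomness exactly when
the machine halts. Compare the undecidability of linear inequalities between graph
densities, due to Hatami and Norine~\cite{HN}.
\end{remark}

\section{An extremal problem need not have a finitely forcible optimum}

Here we prove Theorem~\ref{th:elusive}. For each $e$, we find a set of permutons whose
images under $\Psi_e$ cannot be told apart by finitely many densities. We then choose
$e$ so that $f_e$ selects this very set.

Let $n_j:=2^{j-1}(j!+1)$, and let $\cX:=\prod_{j\ge1}\mathbb S^{n_j}$ be a product of
unit spheres. The compact group $G:=\prod_{j\ge1}\{-1,1\}$ acts freely on $\cX$ by
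changing the signs of the factors. List all real coordinates of $x\in\cX$ as
$x^{(0)},x^{(1)},\dots$, and define the permuton $\iota(x)$ by
\[
\Delta_{\iota(x)}(u,v):=\sum_mx^{(m)}\varphi_m(u)\varphi_m(v).
\]
The map $\iota$ is injective and computable. Put $\nu_e(x):=\Psi_e(\iota(x))$. By
Lemma~\ref{lm:simulate}(a), this permuton has a density function with values in $[0,2]$
that is computable in $L^1$ from $e$ and $x$. As $z\log z$ is H\"older continuous on
$[0,2]$, the entropy of $\nu_e(x)$ is computable from $e$ and $x$ as well.

Let $\cG_j$ consist of the entropy and the $j!$ functions $t(\pi,\cdot)$ with
$\pi\in S_j$. For a finite non-empty set $J$ of positive integers and for $\sigma\in G$,
write $\sigma_J:=\prod_{j\in J}\sigma_j$. For $g\in\cG_{\max J}$, define
\[
g_{e,J}(x):=\int_G\sigma_J\;g\big(\nu_e(\sigma x)\big)\dd\sigma,
\]
where we integrate with respect to the Haar measure. These functions are computable,
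uniformly in $e$, $J$ and $g$, and they satisfy
\begin{equation}\label{eq:equi}
g_{e,J}(\sigma x)=\sigma_J\,g_{e,J}(x).
\end{equation}
Let $\cY_e\subseteq\cX$ be their common zero set, taken over all $J$ and $g$. It is
$G$-invariant. The next lemma rests on the Borsuk--Ulam theorem for products of
spheres~\cite{FH,Ram}; we include the short argument.

\begin{lemma}\label{lm:BU}
For every $e$, the set $\cY_e$ is non-empty.
\end{lemma}

\begin{proof}
By compactness, it suffices to find, for each $N$, a common zero of the functions with
$\max J\le N$. Fix the factors of $x$ after the $N$-th arbitrarily. The space
$\prod_{j\le N}\RR\mathrm P^{n_j}$ has mod $2$ cohomology ring
\[
\mathbb F_2[w_1,\dots,w_N]/(w_1^{n_1+1},\dots,w_N^{n_N+1}).
\]
By~\eqref{eq:equi}, each $g_{e,J}$ is a section of a line bundle over this space with
first Stiefel--Whitney class $\sum_{j\in J}w_j$. If there is no common zero, then the
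direct sum of these bundles has a nowhere vanishing section. Its top Stiefel--Whitney
class
\[
\prod_{(J,g)}\ \sum_{j\in J}w_j
\]
is then zero~\cite[\S4]{MS}.

However, for each $j$ exactly $n_j$ pairs $(J,g)$ have $\max J=j$. To obtain the monomial
$w_1^{n_1}\cdots w_N^{n_N}$ from the product, we must select $w_N$ from all factors with
$\max J=N$, then $w_{N-1}$ from all factors with $\max J=N-1$, and so on. So this
monomial has coefficient $1$, a contradiction.
\end{proof}

By (E1) and (E2), there is a computable function $s:\NN\to\NN$ such that
\[
C(s(e),\mathbf0)=\{M_{\iota(x)}:x\in\cY_e\}\qquad\text{for every }e.
\]
Kleene's recursion theorem~\cite[\S11.2]{Rog} states that for every computable
$s:\NN\to\NN$ there is $e$ with $W_e^{\mathbf0}=W_{s(e)}^{\mathbf0}$. Fix such an $e$ and
let $f:=f_e$. By~\eqref{eq:zero} and the injectivity of $\mu\mapsto M_\mu$, the zero set
of $f$ is $\{\nu_e(x):x\in\cY_e\}$. It is non-empty by Lemma~\ref{lm:BU}, so it is the
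set of minimizers of $f$.

Take $x\in\cY_e$, $k\ge1$ and $g\in\cG_k$. For every $j\ge k$, the function $g$ is a
linear combination of members of $\cG_j$. Hence the continuous function
$\sigma\mapsto g(\nu_e(\sigma x))$ on $G$ is orthogonal to every character $\sigma_J$ with
$\max J\ge k$. It therefore depends only on $\sigma_1,\dots,\sigma_{k-1}$. Consequently,
all permutons $\nu_e(\sigma x)$ with $\sigma_1=\dots=\sigma_{k-1}=1$ have the same
$k$-point densities and the same entropy as $\nu_e(x)$. They are minimizers of $f$, and
they are distinct because the action is free and $\nu_e$ is injective.
Theorem~\ref{th:elusive} follows.

\section{Proof of Proposition~\ref{pr:open}}

Let $T:\cZ\to\RR^{S_k}$ list the $k$-point densities. The permutons that are uniform on
each cell of the $2^n\times2^n$ grid form a polytope $\Pi_n$ of dimension $(2^n-1)^2$, on
which $T$ is a polynomial map. So the real Zariski closure $V_n$ of $T(\Pi_n)$ is
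irreducible. An increasing chain of irreducible varieties in $\RR^{S_k}$ stabilizes, so
$V_n=V$ for some $V$ and all large $n$. As $\bigcup_n\Pi_n$ is dense in $\cZ$, we have
$T(\cZ)\subseteq V$.

Fix $n$ with $V_n=V$ and $(2^n-1)^2>k!$. For a generic point $\mu$ in the relative interior
of $\Pi_n$, the point $T(\mu)$ is non-singular in $V$ and the differential of $T|_{\Pi_n}$
at $\mu$ has rank $\dim V$. By the submersion theorem, there is an open neighborhood $U$ of
$T(\mu)$ in $V$ each of whose points has infinitely many preimages in $\Pi_n$. Then
$T^{-1}(U)$ is a non-empty open subset of $\cZ$ that contains no $k$-forced permuton, as
required.

\section{Concluding remarks}

The hypotheses on $\cK$ in Theorem~\ref{th:closed} are necessary. If all zeros of a
statistic have $\alpha$-corners, then these corners form a closed set, which is effectively
closed by (E1) and (E2) when the statistic is rational. In this form the theorem resembles
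Hochman's result~\cite{Hoc} that effective subshifts are obtained from subshifts of finite
type in higher dimensions. Self-referential constructions in the spirit of the recursion
theorem were used for tilings by Durand, Romashchenko and Shen~\cite{DRS}.

We do not know the optimal growth of $k$ in Theorem~\ref{th:universal}. In our proof, it
comes entirely from the degree of the polynomial $p$ in Lemma~\ref{lm:frame}.

Borga, F\'eray and Winkler~\cite{BFW} list the uniqueness of entropy-maximizing permutons
among their open problems. Theorem~\ref{th:elusive} gives finitely many density constraints
with continuum many maximizers, all of finite entropy. These constraints lie on the boundary
of the feasible region, and our argument says nothing about its interior.

\end{document}
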